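\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\s}{\sigma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}

\title{Ergodic Dynamics of Cellular Automata:\\ Mixing Without Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Chaos in a cellular automaton (CA) is usually explained by information
  flowing through the lattice at positive speed. This paper shows that no
  such flow is needed. The main result is a reversible 1D CA which, for
  the uniform measure, is mixing of all orders and has zero entropy:
  almost surely, for large $t$, the first $t$ states of a cell depend only
  on the cells within distance $t^{0.7}$. To our knowledge, no CA was
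  known to be both ergodic and of zero entropy for this measure. We also
  show that a known lattice gas has the K property without being
  Bernoulli. Hence the Bernoulli, K and mixing classes of reversible CA
  are pairwise different in every dimension.
\end{abstract}

\section{Introduction}

A cellular automaton updates a lattice of finite-state cells, all at once
and all by the same local rule. Rules that take one line to write down
often produce space-time diagrams that look random. A basic task of the
theory is to say in which sense such rules are chaotic, and what makes
them so.

Topological dynamics gives a first answer. K\r{u}rka~\cite{Kurka} proved
that a 1D CA either has equicontinuous points or is sensitive to initial
conditions. Sablik and Theyssier~\cite{ST} showed that this alternative
fails in dimension 2, and that the resulting classes are undecidable.
Later work determined the complexity of sensitivity~\cite{ST2,FS} and
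studied the alternative, as well as its measurable version due to
Gilman~\cite{Gilman}, on other groups~\cite{AT,BGT}.

Sensitivity says that a remote perturbation can be felt. It does not say
that the system forgets its initial state, nor that it keeps producing
randomness. Ergodic theory measures these stronger forms of chaos
(see~\cite{Pivato} for a survey). A reversible CA preserves the uniform
measure, and this gives four nested classes of reversible CA:
\begin{itemize}
\item $\cB$, those which are isomorphic to a Bernoulli shift,
\item $\cK$, those for which every non-trivial observable has positive
  entropy,
\item $\cM$, those which are mixing,
\item $\cE$, those which are ergodic.
\end{itemize}
For general dynamical systems the inclusions
$\cB\subseteq\cK\subseteq\cM\subseteq\cE$ are strict. The classical
examples suggest that they might collapse for CA. A reversible linear CA
is Bernoulli as soon as it is ergodic~\cite{Lind}. The proofs of mixing
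for permutive and positively expansive rules~\cite{SR,Sher,Kleve,BM} rest
on a steady supply of fresh symbols from far away, which also forces
positive entropy. It is hard to see what else could mix. If information
does not travel, then some structure stays in place, and a structure that
stays in place for ever contradicts ergodicity.

The main contribution of this paper is a different mechanism
(section~\ref{sec:main}). We construct a reversible CA which is mixing of
all orders, although perturbations almost surely spread sublinearly and
the entropy is zero. This CA is in particular topologically mixing, hence
sensitive. In section~\ref{sec:classif} we also separate $\cK$ from
$\cB$, and we obtain $\cB\subsetneq\cK\subsetneq\cM$ in every dimension.
We do not settle whether $\cM=\cE$.

The closest earlier result is due to Bressaud and Tisseur~\cite{BT}. They
built a sensitive CA with zero speed and zero entropy for an invariant
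measure designed for the purpose. We borrow their idea of delaying
information with counters of unbounded size. The new difficulties are that
the measure is uniform, so that every initial state of the counters has to
be dealt with, and that the counters themselves have to be mixed. Our
solution is inspired by random walks in random scenery~\cite{Meil,Kal} and
by the change of coordinates used for hard rod gases. Depth-first
traversal is a standard way to obtain reversibility~\cite{LMT}, and the
final recoding is an elementary equivalence in the sense of
Williams~\cite{LM}. The automaton of section~\ref{sec:classif} is not
new~\cite{MKP}, and there the hard work is done by Kalikow's
theorem~\cite{Kal}.

\section{Definitions}

Let $\A$ be a finite set. A \emph{cellular automaton} of dimension $d$ is
a map $F:\A^{\Z^d}\to\A^{\Z^d}$ given by a local rule, or equivalently a
continuous map commuting with all shifts~\cite{Hedlund}. In dimension 1 we
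write $\s(x)_j=x_{j+1}$. A CA is \emph{reversible} if it is bijective. It
then preserves the \emph{uniform measure}, under which cells are
independent and uniformly distributed. Ergodic properties of a CA always
refer to this measure.

We use the following notions for an invertible map $F$ preserving a
probability measure $\mu$.

$\bullet$ $F$ is \emph{mixing of all orders} if, for all $k\geq2$ and all
bounded measurable $g_1,\dots,g_k$,
\[\int\prod_{i}g_i\circ F^{t_i}\,d\mu\longrightarrow\prod_i\int g_i\,d\mu
  \qquad\text{as }\min_{i\neq j}|t_i-t_j|\to\infty.\]
It is \emph{mixing} if this holds for $k=2$.

$\bullet$ The \emph{entropy} of a finite partition $\mathcal P$ is the
limit of $\frac1t\mathrm{H}_\mu\bigl(\bigvee_{0\le s<t}F^{-s}\mathcal
P\bigr)$, where $\mathrm{H}_\mu$ is Shannon entropy. The entropy of $F$ is
the supremum over all $\mathcal P$. For a CA, it suffices to consider
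partitions according to the content of a finite window.

$\bullet$ $F$ has the \emph{K property} if every non-trivial finite
partition has positive entropy. It is \emph{Bernoulli} if it is isomorphic
to the shift on an i.i.d.\ sequence.

Finally, the \emph{edge shift} of a finite directed multigraph is the set
of its bi-infinite paths. Suppose that the adjacency matrix $M$ is
primitive and that $Mu=\lambda u$ with $u>0$. The \emph{Parry measure} is
the stationary Markov measure under which an edge from $p$ to $q$ is taken
with probability $u(q)/(\lambda u(p))$. It is the unique measure of
maximal entropy for $\s$, and for each positive power of $\s$
(see~\cite{LM}).

\section{A Mixing CA Without Any Entropy}
\label{sec:main}

This section is devoted to the following theorem.

\begin{theorem}
  \label{th:main}
  There is a reversible 1D CA $F$ with $2^{14}$ states such that:
  \begin{enumerate}
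  \item $F$ is mixing of all orders;
  \item for almost every $x$, every $w$ and all large enough $t$, any
    configuration $x'$ equal to $x$ on $[-t^{0.7},t^{0.7}]$ satisfies
    $F^s(x')_{[-w,w]}=F^s(x)_{[-w,w]}$ for $0\le s\le t$;
  \item $F$ has zero entropy.
  \end{enumerate}
\end{theorem}

The construction has three components:
\begin{itemize}
\item \emph{clocks}, which stay in place and open doors periodically, the
  periods being powers of 2;
\item \emph{tokens}, some of which are particles, and which travel through
  the doors; they are slowed down more and more but never blocked;
\item \emph{tiles}, which are groups of one or two sites, the grouping
  being decided by the particles.
\end{itemize}
Clocks and tokens form an autonomous system, which is not ergodic since
clocks do not move. But the space coordinate of $F$ counts tiles, not
sites. When particles drift, the whole system slides with respect to the
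numbering of the tiles, and this sliding is the source of mixing.

\subsection{Clocks}

A \emph{clock letter} has a type (\emph{root} or \emph{plain}), a digit in
$\{0,1,\square\}$ and an arrow in $\{\downarrow,\uparrow\}$. Roots never
hold the digit $1$. Plain letters also have one of 10 colours, whose only
role is to adjust frequencies. Types and colours never change. There are
$4+60=64$ letters. A cell is \emph{blank} if its digit is $\square$, and
\emph{full} otherwise. A uniformly random letter is a root with
probability $1/16$, plain and full with probability $5/8$, and plain and
blank with probability $5/16$.

Cut the line just before each root, and also between each blank cell and a
full cell that follows it. The pieces are called \emph{segments}. Inside a
segment the full cells come before the blank ones, and their digits form
the \emph{stack}. We use the following vocabulary:
\begin{itemize}
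\item the \emph{head} of a segment is its last full cell, or its root if
  it begins with a blank root (some infinite segments have no head, and
  they never change);
\item the head is \emph{at the bottom} if it is a blank root, or a plain
  cell that begins its segment;
\item a blank cell is \emph{reserved} if it is followed by a full plain
  cell, in which case it is the last cell of its segment.
\end{itemize}
The clock CA $C$ acts on each segment according to the arrow of its head:
\begin{enumerate}
\item if the arrow is $\downarrow$, write $0$ in the first blank cell of
  the segment, provided that it exists and is not reserved; otherwise turn
  the arrow to $\uparrow$;
\item if the arrow is $\uparrow$ and the head is at the bottom, turn the
  arrow to $\downarrow$;
\item if the arrow is $\uparrow$ and the head is not at the bottom, then
  either the head is a plain $0$, in which case write $1$ and turn the
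  arrow to $\downarrow$, or it is not, in which case make it blank.
\end{enumerate}
Whenever the head passes to an adjacent cell, the two cells exchange their
arrows. All these conditions are local. We say that a cell is \emph{open}
if it is plain, or if it is a blank root with arrow $\downarrow$.

\begin{lemma}
  \label{lem:clock}
  $C$ is reversible and preserves the partition into segments. If a finite
  segment begins with a root and has $D$ non-reserved cells, then this
  root is open exactly at the times of one residue class modulo $2^{D+1}$.
\end{lemma}
\begin{proof}
  Reserved cells stay blank, plain cells that begin a segment stay full,
  and inside a segment full cells keep preceding blank ones. So cuts
  neither appear nor disappear.

  The stacks that can be reached in a segment form a tree, in which the
  children of a stack are its extensions by one digit. The rule is the
  depth-first tour of this tree, where $\downarrow$ means entering a node
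  and $\uparrow$ means leaving it. Each pair (stack, arrow) has exactly
  one predecessor, even if the tree is infinite, and the other arrows of
  the segment keep their order. Hence $C$ is bijective.

  In the case of the statement, the nodes are the empty stack and the
  words $0u$ with $u$ binary and $|u|<D$. There are $2^D$ of them, so the
  tour has length $2^{D+1}$. The root is open only when the tour enters
  the empty stack.\qed
\end{proof}

We call $D$ the \emph{depth} of the root. The \emph{period} $T_i$ of cell
$i$ is $2^{D+1}$ for a root and $1$ for a plain cell.

\subsection{Tokens}

Cell $i$ is made of two \emph{sites}, $2i$ and $2i+1$. Each site holds a
\emph{token}, which is either a \emph{particle} or a \emph{hole} of one of
4 colours. One step of the CA $G$ consists of three operations:
\begin{enumerate}
\item each open cell $i$ exchanges the tokens of sites $2i-1$ and $2i$;
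\item each open cell $i$ exchanges the tokens of sites $2i$ and $2i+1$;
\item $C$ is applied to the clock letters.
\end{enumerate}
Clearly $G$ is reversible. Step $\tau\in\Z$ leads from time $\tau$ to time
$\tau+1$. The trajectories of the tokens depend only on the clocks, and we
follow them exchange by exchange. In the next three lemmas we fix a clock
configuration whose segments are all finite.

For $a\le b+1$, the \emph{closed system} $[a,b]$ consists of the sites
$2a-1,\dots,2b+1$, on which only the cells $a,\dots,b$ act. For $b=a-1$ it
is a single motionless site. The number of sites is always odd, whereas
periods are powers of 2. This is why the doors cannot conspire to form a
barrier.

\begin{lemma}
  \label{lem:cycle}
  Let $Q$ be a power of 2 with $Q\geq T_a,\dots,T_b$. Then steps
  $0,\dots,Q-1$ of the closed system $[a,b]$ permute its sites in a single
  cycle.
\end{lemma}
\begin{proof}
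  We use induction on the number of cells, the empty case being trivial.
  Let $P$ be the largest period. Removing the cells of period $P$ leaves
  smaller closed systems, possibly without any cell. Their sets of sites,
  together with the singletons $\{2i\}$ for the removed cells $i$, split
  the sites into consecutive blocks. By induction, if the removed cells
  did nothing, $P$ steps would permute each block in a single cycle.

  During these $P$ steps each removed cell is open once. So the removed
  cells insert exactly one transposition between each pair of adjacent
  blocks. Move these transpositions to the end of the product. Each of
  them gets conjugated by a permutation that preserves the blocks, so it
  still joins the same two blocks. As the blocks form a path, each
  transposition in turn merges two different cycles, and the result is a
  single cycle.

  The exchanges are $P$-periodic, so $Q$ steps perform the $(Q/P)$-th
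  power of this cycle. Its length is odd, so this power is a single cycle
  too.\qed
\end{proof}

A \emph{pipe} is a pair of cells $a<b$ such that $T_a=T_b\geq T_i$ for all
$a<i<b$. We set $\theta(a,b)=\bigl(2(b-a)+1\bigr)T_a$.

\begin{lemma}
  \label{lem:pipe}
  Let $(a,b)$ be a pipe. A token that enters the interval of sites
  $[2a,2b]$ on one side leaves it on the other side. The number of steps
  from entry to exit depends only on the direction, and the two numbers
  add up to $\theta(a,b)$.
\end{lemma}
\begin{proof}
  Let $P=T_a$ and $n=2(b-a)+1$. The exchanges involving a site of
  $[2a,2b]$ are exactly those of the cells $a,\dots,b$, so we may work in
  the closed system $[a,b]$. By lemma~\ref{lem:cycle}, its $n+2$ tokens
  all follow one trajectory of period $(n+2)P$, delayed by multiples of
  $P$. Each of the end sites $2a-1$ and $2b+1$ changes its token once
  every $P$ steps. Hence the trajectory visits each end site exactly once
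  per period, and stays there for $P$ steps. The remaining $nP$ steps
  consist of one crossing in each direction.\qed
\end{proof}

Let $N_t$ be the number of tokens that are on a negative site at time $0$
and on a non-negative site at time $t$. To bound $N_t$ from below, we use
a long pipe on the left as a source of new tokens, and a shorter pipe on
the right to delay their return.

\begin{lemma}
  \label{lem:cross}
  Let $c'<c<a<0\le b<b'$ be such that $(c',c)$, $(a,b)$ and $(b,b')$ are
  pipes, and such that $Q=T_c$ is the largest period among the cells
  $c',\dots,a$. If $\theta(b,b')\le t\le\theta(c',c)$, then
  \[N_t\geq\frac{\theta(b,b')-\theta(a,b)}{Q}-1.\]
\end{lemma}
\begin{proof}
  By lemma~\ref{lem:cycle}, some token of the closed system $[c',a]$
  travels from site $2c'-1$ to site $2a$. Keep a piece of its trajectory
  that joins these two sites and lies strictly between them in the
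  meantime. This piece is also a trajectory of $G$, and so are its time
  translates by multiples of $Q$. Thus, for all $\tau$ in some residue
  class modulo $Q$, a token arrives at $2a$ during step $\tau$, having
  come from $2c'-1$ without visiting $2a$ on the way.

  Take such a $\tau$ with $t-\theta(b,b')\le\tau<t-\theta(a,b)$, so that
  $0\le\tau<t$. Suppose that the token was on a site $\geq2a$ at some
  moment between time $0$ and this arrival. Since then it would have
  crossed the pipe $(c',c)$ in both directions. Lemma~\ref{lem:pipe} would
  give $\tau\geq\theta(c',c)\geq t$, which is false. So the token starts
  on a negative site and $\tau$ is its first arrival at $2a$. In
  particular, different values of $\tau$ give different tokens.

  By lemma~\ref{lem:pipe}, the token then reaches site $2b$ from the left
  during a step $\tau'$ with $\tau\le\tau'\le\tau+\theta(a,b)<t$. It
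  thereby enters the pipe $(b,b')$, so it cannot move to the left of $2b$
  before step $\tau'+\theta(b,b')\geq t$. Hence it is counted in
  $N_t$.\qed
\end{proof}

With random clocks, suitable pipes exist at each scale with probability
bounded away from zero, and a number of scales proportional to $\log t$ is
available. This gives the next lemma, which is proved in the appendix.

\begin{lemma}
  \label{lem:scales}
  If the clock letters are independent and uniform, then $N_t\to\infty$ in
  probability.
\end{lemma}

Let $\nu$ be the product measure under which clock letters are uniform,
each token is a particle with probability $3/4$, and holes have uniform
colours. Let $\varphi_t$ be the net number of particles that pass from
site $-1$ to site $0$ between times $0$ and $t$.

\begin{proposition}
  \label{prop:flux}
  Under $\nu$, $|\varphi_t|\to\infty$ in probability.
\end{proposition}
\begin{proof}
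  Tokens cross the origin only by exchanges, so exactly $N_t$ tokens start
  on a non-negative site and end on a negative one. Given the clocks,
  $\varphi_t$ is therefore the difference of two independent binomial
  variables with parameters $(N_t,3/4)$. The largest atom of this
  distribution tends to $0$ as $N_t\to\infty$, and we conclude by
  lemma~\ref{lem:scales}.\qed
\end{proof}

\subsection{Tiles}

We write each clock letter as a pair of \emph{half-letters} from a set of
size 8, one on each site of the cell. Every second particle will now carry
a \emph{label} from $\{1,\dots,16,\star\}$. Labels keep their left-to-right
order at all times, regardless of the trajectories of the tokens. A site
whose particle has label $\star$ is glued to the next site. The resulting
groups of sites are the \emph{tiles}. Two starred sites are never
adjacent, so a tile has one or two sites.

Formally, consider a graph with the four vertices $(\pi,e)\in\{0,1\}^2$.
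Here $\pi$ is the parity of the next site, and $e=1$ means that the next
particle is labelled. A site is described by its half-letter, its token
and its label if it has one. Reading a site flips $\pi$, and flips $e$ if
the site holds a particle. The edges leaving a vertex are the tiles that
can be read from it. Let $X$ be the edge shift of this graph.

A \emph{presentation} is a tuple $(y,H,\ell,\Phi)$ where:
\begin{itemize}
\item $y$ is a configuration of $G$;
\item $H:\Z\to\Z$ is such that $H(n+1)-H(n)$ is $1$ if site $n$ holds a
  particle and $0$ otherwise; such a particle is said to have \emph{rank}
  $H(n)$;
\item $\ell$ gives a label $\ell_r$ to each odd rank $r$;
\item $\Phi:\Z\to\Z$ is such that $\Phi(r+1)-\Phi(r)$ is $1$ if $r$ is odd
  and $\ell_r=\star$, and $0$ otherwise.
\end{itemize}
It defines a point of $X$, in which site $n$ is read from the vertex
$(n,H(n))\bmod2$ and belongs to the tile number
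\[J(n)=n-\Phi(H(n)).\]
Indeed, $J(n+1)=J(n)$ if site $n$ is starred, and $J(n+1)=J(n)+1$
otherwise. Every point of $X$ has a presentation. It is unique up to even
translations of the sites and of the ranks (with the corresponding change
of $\Phi$), and up to the labels of ranks that no particle has.

We define $F:X\to X$ on presentations. Replace $y$ by $G(y)$, subtract
from each $H(n)$ the net number of particles that pass from site $n-1$ to
site $n$ during this step, and keep $\ell$ and $\Phi$. The result is a
presentation with the same set of ranks in use, and the point it defines
does not depend on the choices above. Each $H(n)$, hence each $J(n)$,
changes by at most 1, and the particle of a given rank moves by at most
two sites. So $F$ is given by a local rule. It commutes with $\s$, which
amounts to adding 1 to $\Phi$. Its inverse is obtained in the same way
from $G^{-1}$.

Let $\mu$ be the Parry measure of $X$. The numbers of hole colours and of
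labels were chosen for the sake of the following lemma.

\begin{lemma}
  \label{lem:full}
  \begin{enumerate}
  \item $(X,\s^2)$ is conjugate to the full shift on $2^{14}$ symbols.
    This conjugacy turns $F$ into a reversible CA and $\mu$ into the
    uniform measure.
  \item Choose independently $y$ with law $\nu$, uniform bits $n_0$ and
    $r_0$, and i.i.d.\ labels, equal to $\star$ with probability $8/9$ and
    uniform otherwise. Set $H(n_0)=r_0$ and $\Phi(r_0)=n_0$. Condition on
    the event that site $n_0-1$ is not starred, which has probability
    $2/3$. Then the point defined by $(y,H,\ell,\Phi)$ has law $\mu$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Set $v(0)=4$ and $v(1)=1$. Counting tiles, we find that the adjacency
  matrix is $M\bigl((\pi,e),(\pi',e')\bigr)=a_e(\pi,\pi')\,v(e')$, where
  \[a_0=\begin{pmatrix}0&8\\8&0\end{pmatrix},\qquad
    a_1=\begin{pmatrix}64&32\\32&64\end{pmatrix}.\]
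  The diagonal of $a_1$ accounts for the tiles with two sites. The row
  sums of $a_0$ and $a_1$ are $u(0)=8$ and $u(1)=96$, and all entries of
  $4a_0+a_1$ equal 64. Therefore
  \[Mu=128\,u\qquad\text{and}\qquad
    M^2\bigl((\pi,e),(\pi',e')\bigr)=64\,u(e)\,v(e').\]

  Index the paths of length two from $(\pi,e)$ to $(\pi',e')$ by the pairs
  $(p,q)$ with $1\le p\le64u(e)$ and $1\le q\le v(e')$. Along a point of
  $X$, record at every second vertex the vertex itself, the index $q$ of
  the incoming path and the index $p$ of the outgoing path. These records
  determine the point, and every sequence of records occurs. The number of
  possible records is $2\cdot64\cdot(8\cdot4+96)=2^{14}$. This gives the
  conjugacy. It matches the measures of maximal entropy, so the first
  claim follows.

  The transition probabilities of $\mu$ are as follows, with half-letters,
  colours and numerical labels uniformly distributed.
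  \begin{itemize}
  \item From $e=0$: a hole has probability $\frac14$ and a particle
    $\frac34$.
  \item From $e=1$: a hole has probability $\frac14$, a particle with a
    numerical label $\frac1{12}=\frac34\cdot\frac19$, a star followed by a
    hole $\frac16=\frac34\cdot\frac89\cdot\frac14$, and a star followed by
    a particle $\frac12=\frac34\cdot\frac89\cdot\frac34$.
  \end{itemize}
  Before conditioning, the sequence of sites in the second claim, seen
  from $n_0$ and taken with its vertices, is a stationary Markov chain.
  Conditioning on a tile beginning at $n_0$ gives the induced process of
  tiles. This process is stationary and Markov with the transitions above,
  so it has law $\mu$.\qed
\end{proof}

In particular $F$ preserves $\mu$, and it is enough to prove the three
assertions of theorem~\ref{th:main} for $(X,F,\mu)$. From now on we use
the presentation of lemma~\ref{lem:full}, and we write $H_t$ and $J_t$ for
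the functions $H$ and $J$ at time $t$. Note that the law of $y$ is at most
$\frac32\nu$.

Long clocks keep their door closed for a long time, and this prevents $F$
from producing entropy.

\begin{proposition}
  \label{prop:slow}
  $F$ satisfies assertions 2 and 3 of theorem~\ref{th:main}.
\end{proposition}
\begin{proof}
  Let $m=\lceil\log_2t\rceil$. Call \emph{plug} a full root followed by a
  plain $0$ and then by $m$ full plain cells. Before this root becomes
  blank, the tour has to visit all the stacks beginning with $01$, and
  there are at least $2^m$ of them. So the root is closed during the first
  $t$ steps, whatever the surroundings.

  A plug occurs at a given cell with probability of order
  $(5/8)^m\geq\frac58t^{-0.68}$, and disjoint occurrences are independent
  under $\nu$. Let $\Omega_t$ be the event that each of the two intervals
  of cells $\pm[t^{0.69},2t^{0.69}]$ contains a plug. For some constant
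  $\gamma>0$ and large $t$ we get
  $\mu(\Omega_t^c)\le3\exp(-\gamma t^{0.01}/\log t)$. This is summable, so
  almost surely $\Omega_t$ holds for all large $t$.

  On $\Omega_t$, let $i<0<i'$ be the roots of two such plugs. The clock
  letters of the cells $i,\dots,i'-1$ evolve autonomously, and cells $i$
  and $i'$ make no exchange before time $t$. So up to time $t$ the tokens
  and the values of $H$ between these cells evolve autonomously as well.
  They only involve the ranks initially present there, and the tile
  numbers $J(2i)$ and $J(2i')$ are constant. Hence the tiles numbered
  strictly between $J(2i)$ and $J(2i')$ are determined, up to time $t$, by
  the initial tiles covering the two plugs and the interval between them.
  For large $t$ the former tiles include those of $[-w,w]$, and the latter
  lie in $[-t^{0.7},t^{0.7}]$. This proves assertion 2.

  Now let $\mathcal P$ be the partition given by the window $[-w,w]$.
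  Conditioning on the tiles of $[-t^{0.7},t^{0.7}]$, which decide whether
  $\Omega_t$ holds, we obtain
  \[\mathrm{H}_\mu\Bigl(\bigvee_{0\le s<t}F^{-s}\mathcal P\Bigr)
    \le O(t^{0.7})+\mu(\Omega_t^c)\,t\log|\mathcal P|=o(t).\]
  This proves assertion 3.\qed
\end{proof}

We turn to mixing. Let $n_t$ be the first site of tile $0$ at time $t$,
and let $r_t=H_t(n_t)$. Thus $r_t$ tells which part of the sequence of
labels is seen at the origin. The difference $r_t-r_s$ does not depend on
the presentation, and its value at $x$ is the value of $r_{t-s}-r_0$ at
$F^s(x)$.

\begin{lemma}
  \label{lem:rank}
  Under $\mu$, $|r_t-r_s|\to\infty$ in probability as $|t-s|\to\infty$.
\end{lemma}
\begin{proof}
  By invariance of $\mu$ we may assume $s=0<t$. Since $J_t(n_t)=0$ we have
  $n_t=\Phi(r_t)$, and so $|n_t-n_0|\le|r_t-r_0|$. As $H_t$ is
  1-Lipschitz, it follows that
  \[|H_t(n_0)-H_0(n_0)|\le|H_t(n_0)-H_t(n_t)|+|r_t-r_0|\le2|r_t-r_0|.\]
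  The left-hand side is at least $|\varphi_t|-1$, because $n_0\in\{0,1\}$.
  We conclude by proposition~\ref{prop:flux}.\qed
\end{proof}

So two observations at distant times are separated by many labels. Turning
one of these labels into a star has no effect on clocks and tokens, but it
shifts one observation by one tile with respect to the other. This is how
the ergodicity of $\s$ is converted into the mixing of $F$.

\begin{proposition}
  \label{prop:mix}
  $F$ is mixing of all orders.
\end{proposition}
\begin{proof}
  By density and multilinearity, it suffices to consider $k\geq2$
  functions $g_1,\dots,g_k$ of mean zero, bounded by 1 and depending only
  on the tiles of $[-w,w]$. We have to show that
  $\int\prod_lg_l\circ F^{t_l}\,d\mu\to0$ when all gaps between the times
  $t_l$ tend to infinity.

  For $i\neq j$, let $E_{ij}$ be the event that $r_{t_i}>r_{t_j}$ and that
  $r_{t_j}>r_{t_l}$ for all $l\notin\{i,j\}$. These events are disjoint,
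  and by lemma~\ref{lem:rank} the measure of their union tends to 1. So we
  may fix $i$ and $j$ and integrate over $E_{ij}$ only. Translating all
  times, we assume that $t_j=0$. For $a\geq0$ define
  \[I(a)=\int\Psi(x)\,g_i\bigl(\s^aF^{t_i}(x)\bigr)\,d\mu(x),\qquad
    \text{where }\Psi=\mathbf 1_{E_{ij}}\prod_{l\neq i}g_l\circ F^{t_l}.\]
  Our goal is $I(0)\to0$. We first prove that $I(a)-I(0)\to0$ for each
  fixed $a$.

  Fix an integer $m$, and let $R$ be the set of the first $m$ odd integers
  larger than $2w+3$. Let $B$ be the number of stars among the labels of
  ranks in $R$. Let $x^0$ be obtained from $x$ by replacing these labels
  with $1$, keeping $y$, $H$ and the values of $\Phi$ below $R$. By
  lemma~\ref{lem:full}, $B$ is independent of $x^0$ and binomial with
  parameters $(m,8/9)$. At any time $t$, the tile numbers $J_t$ of $x$ and
  $J^0_t$ of $x^0$ satisfy $0\le J^0_t-J_t\le m$, and
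  \begin{equation}
    \label{eq:shift}
    J_t(n)=
    \begin{cases}
      J_t^0(n)&\text{if }H_t(n)\le\min R,\\
      J_t^0(n)-B&\text{if }H_t(n)>\max R.
    \end{cases}
  \end{equation}
  In particular $|r_t(x)-r_t(x^0)|\le2m+1$.

  Let $\Omega$ be the event that the $k$ numbers $r_{t_l}(x^0)$ are
  pairwise at distance at least $20(w+a+m+1)$. It depends only on $x^0$,
  and $\mu(\Omega)\to1$ by lemma~\ref{lem:rank} and the last inequality.
  On $\Omega$ we have $x\in E_{ij}$ if and only if $x^0\in E_{ij}$.
  Suppose that we are on $\Omega\cap E_{ij}$.
  \begin{itemize}
  \item For $l\neq i$ we have $r_{t_l}(x^0)\le r_0\le1$. So $H_{t_l}\le
    2w+3$ on the tiles $[-w,w]$ of $F^{t_l}(x^0)$. By~\eqref{eq:shift},
    these tiles are the same in $F^{t_l}(x)$.
  \item We have $H_{t_i}>\max R$ on all tiles of $F^{t_i}(x^0)$ numbered
    at least $-w-1$. By~\eqref{eq:shift}, for $p\geq-w$, tile $p$ of
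    $F^{t_i}(x)$ is tile $p+B$ of $F^{t_i}(x^0)$.
  \end{itemize}
  Hence, everywhere on $\Omega$,
  \[\Psi(x)\,g_i\bigl(\s^aF^{t_i}(x)\bigr)
    =\Psi(x^0)\,g_i\bigl(\s^{a+B}F^{t_i}(x^0)\bigr),\]
  and the same holds with $0$ in place of $a$. Integrating first over $B$,
  we get
  \[|I(a)-I(0)|\le2\mu(\Omega^c)
    +\sum_{b\in\Z}\bigl|\Prob(B=b)-\Prob(B=b-a)\bigr|.\]
  The sum is $O(a/\sqrt m)$ and $m$ is arbitrary, so $I(a)-I(0)\to0$.

  Averaging over $0\le a<L$ and using the invariance of $\mu$ under $F$,
  we conclude that
  \[\limsup|I(0)|\le\Bigl\|\frac1L\sum_{a=0}^{L-1}g_i\circ\s^a
    \Bigr\|_{L^1(\mu)}.\]
  Since $\mu$ is ergodic for $\s$ and $g_i$ has mean zero, the right-hand
  side tends to $0$ as $L\to\infty$.\qed
\end{proof}

Theorem~\ref{th:main} follows from lemma~\ref{lem:full} and
propositions~\ref{prop:slow} and~\ref{prop:mix}.

\section{The Ergodic Classification Revisited}
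\label{sec:classif}

The previous section separates $\cM$ from $\cK$ in dimension 1. The aim of
this section is to complete that separation into the following statement.

\begin{theorem}
  \label{th:classes}
  In every dimension $d\geq1$ we have $\cB\subsetneq\cK\subsetneq\cM$, and
  $\cM$ contains a CA of zero entropy.
\end{theorem}

We need some classical results on random walks in random scenery. Let
$\xi=(\xi_t)_{t\in\Z}$ be an i.i.d.\ sequence of \emph{steps}, and let $c$
be an independent uniform element of $\{-1,1\}^\Z$. The associated
\emph{scenery map} is $(\xi,c)\mapsto(\s\xi,\s^{\xi_0}c)$.
\begin{itemize}
\item If the steps take the values $-1$, $0$ and $1$, each with positive
  probability, then the scenery map has the K property
  (Meilijson~\cite{Meil}).
\item If the steps are uniform in $\{-1,1\}$, then the scenery map is not
  loosely Bernoulli (Kalikow~\cite{Kal}).
\item The class of loosely Bernoulli systems contains the Bernoulli
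  shifts, and is closed under factors and under inducing on sets of
  positive measure~\cite{ORW}. We use nothing else about this class.
\end{itemize}

Now consider the charged hard-point gas of~\cite{MKP}. Each site is empty
or holds a particle of charge $-1$ or $1$. A gate on two adjacent sites
exchanges their contents if one of them is empty, and does nothing
otherwise. The map $S$ applies this gate to all pairs $(2i-1,2i)$, and
then to all pairs $(2i,2i+1)$. Grouping sites in pairs makes $S$ a
reversible CA with 9 states.

\begin{proposition}
  \label{prop:K}
  $S$ has the K property and is not Bernoulli.
\end{proposition}
\begin{proof}
  Let $\eta_n\in\{0,1\}$ be the occupation of site $n$. Every gate
  exchanges the two occupations and preserves the order of the charges. So
  $S$ moves the occupations of odd sites by $+2$, and those of even sites
  by $-2$. The pairs $\omega_t=(\eta_{-1-2t},\eta_{2t})$ for $t\in\Z$ are
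  i.i.d., they determine $\eta$, and $S$ acts on them as the shift.

  Let $c$ be the sequence of charges, where $c_0$ belongs to the first
  particle on a non-negative site. It is uniform and independent of
  $\omega$. In the coordinates $(\omega,c)$, the map $S$ is almost
  everywhere $(\omega,c)\mapsto(\s\omega,\s^{\xi_0}c)$, where
  $\xi_t=\eta_{2t}-\eta_{-1-2t}$. Each step $\xi_t$ equals $1$ or $-1$
  with probability $2/9$ each, and $0$ otherwise.

  The variable $\omega_t$ can be realized as a function of $\xi_t$ and of
  an independent biased coin. So $S$ is a factor of the product of a
  scenery map with a Bernoulli shift. The K property passes to products
  and factors, so $S$ has it by Meilijson's theorem.

  Induce $S$ on the set $\{\xi_0\neq0\}$, and keep only $c$ and the
  sequence of non-zero steps. This factor is the scenery map with uniform
  steps in $\{-1,1\}$. By Kalikow's theorem, $S$ is not loosely Bernoulli,
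  hence not Bernoulli.\qed
\end{proof}

Theorem~\ref{th:classes} follows in dimension 1. In dimension $d\geq2$,
let $F$ or $S$ act separately on each line parallel to the first axis. The
resulting CA is a countable product of copies of the 1D system. Mixing of
all orders, zero entropy and the K property all pass to countable
products. The product of copies of $S$ has $S$ as a factor, so it is not
Bernoulli. This completes the proof.

\section{Open problems}

We do not know whether $\cM=\cE$. An ergodic CA is always weakly mixing:
its eigenvalues are simple, so its eigenfunctions are also eigenfunctions
of the shifts, and hence constant. The tiles of section~\ref{sec:main}
suggest a way to build an ergodic CA that is not mixing. One would need a
reversible CA with conserved particles whose flux $\varphi_t$ diverges in
probability along one sequence of times, and vanishes with high
probability along another. Our clocks do not provide this, as
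proposition~\ref{prop:flux} shows.

The entropy in theorem~\ref{th:main} is that of the uniform measure. The
topological entropy of $F$ is positive, since colours travel at full speed
in configurations without roots and particles. It would be interesting to
know whether a CA can be mixing for the uniform measure and have zero
topological entropy.

\appendix

\section{Proof of lemma~\ref{lem:scales}}

\begin{proof}
  Number the roots as $\dots<\rho_{-1}<\rho_0<0\le\rho_1<\dots$, and let
  $D_k$ be the depth of $\rho_k$. It is determined by the word on
  $[\rho_k,\rho_{k+1})$. For $k\neq0$ these words are i.i.d., so the $D_k$
  with $k\neq0$ are independent copies of one variable $D$. Moreover $D_0$
  is almost surely finite, and almost surely $\rho_k/k\to16$ as
  $|k|\to\infty$.

  If $D\geq m\geq1$, then the $m-1$ cells after the root are plain, with
  the full ones first. Conversely, a full root followed by $m-1$ full
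  plain cells and by another root has depth $m$. Therefore
  \[\tfrac1{32}\bigl(\tfrac58\bigr)^{m-1}\le\Prob(D=m)\le\Prob(D\geq m)
    \le\sum_{i=0}^{m-1}\bigl(\tfrac58\bigr)^{i}
    \bigl(\tfrac5{16}\bigr)^{m-1-i}\le2\bigl(\tfrac58\bigr)^{m-1}.\]
  Put $s_m=\lceil(8/5)^m\rceil$ and $W_m=2^ms_m$. Let $A_m$ be the event
  that exactly four indices $k$ with $|k|\le9s_m$ satisfy $D_k\geq m$,
  that all four satisfy $D_k=m$, and that each of the four ranges
  $\pm(s_m,2s_m]$ and $\pm(8s_m,9s_m]$ contains one of them.

  \emph{Claim.} For fixed $0<\beta<\beta'$, with probability tending to 1
  as $t\to\infty$, the event $A_m$ holds for some $m$ with
  $t^\beta\le W_m\le t^{\beta'}$.

  The admissible values of $m$ form an interval whose length is of order
  $\log t$. Let $g=\lfloor\sqrt{\log t}\rfloor$ and keep only the
  multiples of $g$. The number of values kept is of order $g$. For each of
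  them, define $A'_m$ like $A_m$, but ignoring the indices with
  $|k|\le9s_{m-g}$. Note that $9s_{m-g}\le s_m$ for large $t$. The events
  $A'_m$ depend on disjoint sets of non-zero indices, so they are
  independent. Each of them has probability at least
  \[\bigl(s_m\Prob(D=m)\bigr)^4\,\bigl(1-\Prob(D\geq m)\bigr)^{18s_m},\]
  which is bounded below by a positive constant. So one of them holds with
  probability tending to 1. On the other hand, the probability that some
  ignored non-zero index has depth at least $m$ is at most
  $18s_{m-g}\Prob(D\geq m)=O((5/8)^g)$. The sum of these bounds over the
  values kept tends to $0$. Finally, with probability tending to 1, $D_0$
  is smaller than all these values. This proves the claim.

  On $A_m$, denote the four roots by $a'_m<a_m<0\le b_m<b'_m$. They have
  period $2^{m+1}$, and all other cells between $a'_m$ and $b'_m$ have
  smaller periods. So they form three consecutive pipes. Almost surely,
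  for all large $m$, we have $15\le\rho_k/k\le17$ whenever $|k|>s_m$. In
  that case $b_m-a_m\le68s_m$, while $a_m-a'_m$ and $b'_m-b_m$ both lie
  between $86s_m$ and $153s_m$. Consequently
  \[\theta(b_m,b'_m)-\theta(a_m,b_m)\geq W_m,\qquad
    \theta(b_m,b'_m)\le700\,W_m,\qquad \theta(a'_m,a_m)\geq W_m.\]

  By the claim, with probability tending to 1 there are $m$ and $m'$ such
  that $A_m$ and $A_{m'}$ hold, the estimates above hold for both, and
  \[t^{0.8}\le W_m\le t^{0.9},\qquad t^{1.1}\le W_{m'}\le t^{1.2}.\]
  For large $t$ we have $s_{m'}>9s_m$, hence $a_{m'}<a_m$. So
  lemma~\ref{lem:cross} applies to the cells
  $a'_{m'}<a_{m'}<a_m<b_m<b'_m$, with $Q=2^{m'+1}$. Since
  $2<(16/5)^{0.6}$, we have $Q\le2W_{m'}^{0.6}\le2t^{0.72}$. We obtain
  $N_t\geq\frac12t^{0.08}-1$ with probability tending to 1.\qed
\end{proof}

\end{document}
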